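\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\adm}{\mathscr{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Proof}{\noindent\textit{Proof:}\ }
\newcommand{\QED}{\hfill\textrm{Q.E.D.}\medskip}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Rema}[Theo]{Remark}

\begin{document}

\title{ON THE BORN--INFELD EQUATION\\ WITH POINT CHARGES:\\
A COUNTEREXAMPLE, AND EXISTENCE WITH STRUTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Kiessling asserts that
$-\nabla\cdot(\nabla u/\sqrt{1-|\nabla u|^2})=4\pi\sum_n a_n\delta_{s_n}$
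has a Lipschitz solution on $\R^3$ which vanishes at infinity, whatever the finitely many points
$s_n$ and amplitudes $a_n$. We show that this is false. For amplitudes $4$ and $-4$ at unit distance
there is no solution, even in the sense of distributions. The proof is an elementary comparison with
an elliptic cone. We then prove a corrected theorem for arbitrary points and amplitudes: there is a
unique solution once part of the flux is allowed to run along light segments, or struts, between the
points. All the original conclusions hold exactly when this solution has no light segment. That is the
case for amplitudes of one sign, for small amplitudes, and for a dipole precisely below a finite
critical amplitude.
\end{abstract}

\noindent\textbf{Keywords:}

\noindent\textit{Geometry}: maximal hypersurfaces, lightcone singularities, light segments;

\noindent\textit{Electromagnetism}: Born--Infeld electrostatics, point charges, struts.

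\section{Introduction}

Let $S=\{s_n\}_{n=1}^N\subset\R^3$ consist of distinct points, let $a_n\in\R\setminus\{0\}$, and put
$A(\xi)=\xi/\sqrt{1-|\xi|^2}$ for $|\xi|<1$. This paper concerns the problem
\begin{equation}\label{PDE}
-\nabla\cdot A(\nabla u)=4\pi\sum_{n=1}^N a_n\delta_{s_n}\quad\text{in }\R^3,
\qquad u(s)\to0\quad\text{as }|s|\to\infty .
\end{equation}
A \emph{distributional solution} is a Lipschitz function $u$ vanishing at infinity, with
$|\nabla u|<1$ a.e.\ and $A(\nabla u)\in L^1_{\rm loc}$, such that
\begin{equation}\label{weak}
\int A(\nabla u)\cdot\nabla\psi=4\pi\sum_n a_n\psi(s_n)
\end{equation}
for all $\psi\in C_c^\infty(\R^3)$. Mollification extends \eqref{weak} to all compactly supported
Lipschitz $\psi$. We call the solution \emph{regular} if it is real analytic with $|\nabla u|<1$ in
$\R^3\setminus S$, and $|\nabla u(s)|\to1$ as $s\to s_n$ for each $n$.

The main theorem of Kiessling \cite[Theorem 1.1]{Kie} states that \eqref{PDE} always has a unique
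distributional solution, and that this solution is regular. \emph{That statement is false}, so it has no
proof, simple or otherwise. Indeed:

\begin{Theo}\label{T:no}
Let $N=2$, $a_1>0>a_2$ and $d=|s_1-s_2|$. If \eqref{PDE} has a distributional solution, then
\[
\min\{a_1,-a_2\}\le\kappa d^2,\qquad\text{where }\ \kappa=\tfrac34\sqrt2\,\pi=3.33\ldots
\]
In particular there is none for $a_1=4$, $a_2=-4$, $d=1$.
\end{Theo}

Theorem \ref{T:noN} gives a similar obstruction for every configuration of $N\ge2$ points.

To state what is true, call $[p,q]$ a \emph{light segment} of a $1$-Lipschitz function $u$ if
$|u(p)-u(q)|=|p-q|>0$. A \emph{solution with struts} is a pair $(u,\tau)$, with numbers
$\tau_{nm}\ge0$ for $n\ne m$, such that
\begin{equation}\label{slack}
\tau_{nm}=0\quad\text{unless}\quad u(s_n)-u(s_m)=|s_n-s_m|,
\end{equation}
and such that $u$ is a distributional solution for the (possibly vanishing) amplitudes
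\begin{equation}\label{b}
b_n=a_n-\sum_{m\ne n}(\tau_{nm}-\tau_{mn}).
\end{equation}
In words, the flux $4\pi\tau_{nm}$ passes from $s_n$ to $s_m$ along a light segment, and the remaining
flux obeys the differential equation. Write $Q_\pm=\sum_n\max\{\pm a_n,0\}$ and
$\gamma=\int_0^\infty(1+x^4)^{-1/2}\dd x=1.854\ldots$

\begin{Theo}\label{T:yes}
For arbitrary points and amplitudes there is a solution with struts $(u,\tau)$, and $u$ is unique.
Let $\cK$ be the union of the segments $[s_n,s_m]$ with $a_n>0>a_m$ and $u(s_n)-u(s_m)=|s_n-s_m|$. Then:
\begin{itemize}
\item[(a)] In $\R^3\setminus(S\cup\cK)$ the function $u$ is real analytic and $|\nabla u|<1$.
At each $s_n\notin\cK$ we have $\lim_{s\to s_n}|\nabla u(s)|=1$.
\item[(b)] Any distributional solution of \eqref{PDE} equals $u$. One exists if and only if $\tau=0$,
and a regular one exists if and only if $\cK=\emptyset$.
\item[(c)] $\cK=\emptyset$ if all amplitudes have the same sign, and also if
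$\gamma(\sqrt{Q_+}+\sqrt{Q_-})<|s_n-s_m|$ whenever $a_n>0>a_m$.
\end{itemize}
\end{Theo}

So the uniqueness asserted in \cite{Kie} is correct, and all the other assertions hold when
$\cK=\emptyset$. For a dipole the two theorems decide every case.

\begin{Coro}\label{C:dipole}
There is a constant $a_*\in[1/(4\gamma^2),\kappa]$ such that, for $N=2$, $a_1=-a_2=a>0$ and
$d=|s_1-s_2|$, problem \eqref{PDE} has
\begin{itemize}
\item[(i)] a regular solution if $a<a_*d^2$;
\item[(ii)] a distributional solution with the light segment $[s_1,s_2]$ if $a=a_*d^2$;
\item[(iii)] no distributional solution if $a>a_*d^2$.
\end{itemize}
In case (iii) the solution with struts is the function in (ii), with $\tau_{12}=a-a_*d^2$.
\end{Coro}

Problem \eqref{PDE} describes both the electrostatic fields of point charges in Born--Infeld theory and
maximal hypersurfaces with point defects in Minkowski spacetime; see section 5.

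The case $N=1$ was solved by Born \cite{Born}. For the Dirichlet problem, Klyachin and Miklyukov
\cite{KM} obtained solutions for small amplitudes, and for all amplitudes in two dimensions.
A gap in \cite{Kie} was pointed out by Bonheure, d'Avenia and Pomponio \cite{BDP}, and the erratum
\cite{KieErr} was meant to close it. In \cite{BDP} the minimizer of the action is constructed, shown to
be smooth off the segments joining the $s_n$, and shown to be smooth off $S$ for small or distant
charges. Bonheure, Colasuonno and F\"oldes \cite{BCF} made the smallness condition explicit. Parts (a) and
(c) of Theorem \ref{T:yes} are variants of these results.

The work closest to Theorem \ref{T:no} is that of Byeon, Ikoma, Malchiodi and Mari \cite[\S1.2]{BIMM}.
They construct a function with a light segment and integrable mean curvature. They also observe that
adding a dipole at the ends of a light segment does not change the minimizer, an observation we use for
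Corollary \ref{C:dipole}. This gives them an unsolvable problem whose source is a dipole \emph{plus a
specially constructed density}. De Filippis and Mingione \cite{DM} show that, in three dimensions, light
segments occur for densities in weak $L^2$ but not for densities in $L^2$. Our cone has mean curvature of
this borderline type. The new step is to use such a function as a comparison function, which forces a
light segment for point charges alone. We know of no earlier proof of Theorem \ref{T:no}, or of existence
with struts.

Theorem \ref{T:no} needs nothing beyond calculus for Lipschitz functions. For Theorem \ref{T:yes} we use
two classical local results, which are also used in \cite{Kie}. A function with $|\nabla u|\le1$ is
\emph{area maximizing} in an open set if, on each bounded subdomain, it maximizes
$\int\sqrt{1-|\nabla v|^2}$ among the functions with $|\nabla v|\le1$ and the same boundary values.

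\begin{Theo}[Bartnik--Simon {\cite[Theorem 4.1, Corollary 4.2]{BS}}]\label{T:BS}
Let $u$ be area maximizing in a ball $B$, with no light segment in $\overline B$. Then in $B$ it is
smooth, $|\nabla u|<1$, and $\nabla\cdot A(\nabla u)=0$.
\end{Theo}

Such a function is real analytic, by the analyticity theorem for elliptic equations \cite{Morrey}.

\begin{Theo}[Ecker {\cite[Theorem 1.5]{Ecker}}]\label{T:E}
Let $u$ be $1$-Lipschitz near $p$ and area maximizing in a punctured ball about $p$, but not in any full
ball about $p$. Then $|u(s)-u(p)|/|s-p|\to1$ as $s\to p$.
\end{Theo}

Section 2 proves Theorem \ref{T:no} and can be read by itself. Sections 3 and 4 prove Theorem \ref{T:yes}
and Corollary \ref{C:dipole}. Applications, extensions and open questions follow in sections 5, 6 and 7.

We write $x_+=\max\{x,0\}$ and $\theta(x)=\min\{x_+,1\}$. We use freely that the gradient of a
Lipschitz function vanishes a.e.\ on each level set. Also, $A$ is the gradient of the strictly convex
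function $L(\xi)=1-\sqrt{1-|\xi|^2}$, so that
\begin{equation}\label{mono}
(A(\xi)-A(\eta))\cdot(\xi-\eta)>0\qquad\text{for }\xi\ne\eta .
\end{equation}

\section{The obstruction}

We exhibit a function which has a light segment but only finite flux. Then we show that a solution
cannot carry more flux than this function does.

\subsection{An elliptic cone}

Let $t$ be the coordinate along an axis through the origin and $r$ the distance from that axis, with
unit vectors $e_t$ and $e_r$. For $d>0$ put
\begin{equation}\label{cone}
g=\sqrt{t^2+r^2/2},\qquad z=(d-g)_+ .
\end{equation}

\begin{Lemm}\label{L:cone}
We have $|\nabla z|<1$ a.e.\ and $A(\nabla z)\in L^1$. For every Lipschitz $\psi$ with $0\le\psi\le1$,
\[
\int A(\nabla z)\cdot\nabla\psi\le4\pi\kappa d^2 .
\]
\end{Lemm}

\Proof Outside the ellipsoid $E=\{g<d\}$ the function $z$ vanishes. In $E$, off the axis, we have
$\nabla z=-(te_t+\frac12re_r)/g$ and $1-|\nabla z|^2=r^2/(4g^2)$. Hence
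\[
A(\nabla z)=-e_r-\frac{2t}{r}\,e_t,\qquad -\nabla\cdot A(\nabla z)=\frac3r ,
\]
and both are integrable over $E$. Apply the divergence theorem in $E\cap\{r>\eps\}$. The boundary term on
$\partial E$ is nonpositive, because $A(\nabla z)$ points inward there. The term on $\{r=\eps\}$ is
$O(\eps)$, because $|A(\nabla z)\cdot e_r|=1$. Letting $\eps\to0$ gives
\[
\int A(\nabla z)\cdot\nabla\psi\le\int_E\frac3r
=6\pi\iint_{r>0,\ g<d}\dd r\,\dd t=3\sqrt2\,\pi^2d^2=4\pi\kappa d^2 .
\]
\QED

\subsection{Comparison of fluxes}

The next proof tests the equation with a monotone function of a difference. This is a standard device in
the $L^1$ theory of elliptic equations; see e.g.\ \cite{BrS}.

\begin{Lemm}\label{L:flux}
Let $u$ be a distributional solution of \eqref{PDE}, with $a_1>0$. Let $z$ be a compactly supported
Lipschitz function with $|\nabla z|<1$ a.e.\ and $A(\nabla z)\in L^1$, such that
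$\int A(\nabla z)\cdot\nabla\psi\le4\pi\Phi$ for all Lipschitz $\psi$ with $0\le\psi\le1$. Suppose that
\[
z(s_1)>u(s_1),\qquad z(s_1)-z(s_m)=|s_1-s_m|\quad\text{whenever }a_m<0 .
\]
Then $a_1\le\Phi$.
\end{Lemm}

\Proof Put $v=z-u$ and $c=v(s_1)>0$. Since $u$ is $1$-Lipschitz, $v(s_m)\le c$ whenever $a_m<0$.
Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$, $\zeta(s_1)=1$ and $\zeta(s_m)=0$ for $m\neq1$. Set
\[
\psi_\eps=\theta\Big(\zeta+\frac{v-c}{\eps}\Big).
\]
This function has compact support, because $v\to0<c$ at infinity. It equals $1$ at $s_1$ and $0$ at every
$s_m$ with $a_m<0$. With $W=A(\nabla u)-A(\nabla z)$, equation \eqref{weak} therefore gives
\[
4\pi a_1\le\int A(\nabla u)\cdot\nabla\psi_\eps\le4\pi\Phi+\int W\cdot\nabla\psi_\eps .
\]
On $\{0<\psi_\eps<1\}$ we have $|v-c|<\eps$ and $\nabla\psi_\eps=\nabla\zeta+\nabla v/\eps$. Elsewhere
$\nabla\psi_\eps=0$ a.e. By \eqref{mono}, $W\cdot\nabla v\le0$. Thus
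\[
\int W\cdot\nabla\psi_\eps\le\int_{\{|v-c|<\eps\}}|W|\,|\nabla\zeta|
\ \longrightarrow\ \int_{\{v=c\}}|W|\,|\nabla\zeta|\qquad(\eps\to0).
\]
The limit is zero, since $\nabla u=\nabla z$ a.e.\ on $\{v=c\}$.
\QED

\subsection{Proof of Theorem \ref{T:no}}

Since $u(s_1)-u(s_2)\le d$, either $u(s_1)\le d/2$ or $-u(s_2)\le d/2$. Replacing $u$ by $-u$ and
exchanging the two points if necessary, we may assume the former. Take the cone \eqref{cone} with origin
$s_1$ and axis through $s_2$. Then $z(s_1)=d>u(s_1)$ and $z(s_2)=0$. Lemmas \ref{L:cone} and \ref{L:flux}
give $a_1\le\kappa d^2$.
\QED

\begin{Rema}\rm
The failing steps of the published argument can be located. In \cite[Proposition 3.3]{Kie} the field is
replaced near a light segment by a smaller one, but the energy in the transition region is not estimated.
In \cite{KieErr} the concentrating part of a minimizing sequence of fields is discarded. This does not
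preserve the prescribed divergence, since a strut carries flux from one charge to another.
\end{Rema}

\section{The variational approach}

Let $\adm$ be the set of $1$-Lipschitz functions $v$ on $\R^3$ which vanish at infinity and have
$\nabla v\in L^2$. On $\adm$ define
\[
\cF(v)=\int L(\nabla v)-4\pi\sum_na_nv(s_n).
\]
The aim of this section is the following proposition. Its first part is known \cite{BDP}, and we include
the short proof.

\begin{Prop}\label{P:min}
The functional $\cF$ has a unique minimizer $u\in\adm$. It satisfies $|\nabla u|<1$ a.e.,
$w:=(1-|\nabla u|^2)^{-1/2}\in L^1_{\rm loc}$, $w|\nabla u|^2\in L^1$, and
\begin{equation}\label{VI}
\int A(\nabla u)\cdot\nabla(v-u)\ge4\pi\sum_na_n(v-u)(s_n)\qquad\text{for all }v\in\adm .
\end{equation}
Moreover, with $\cK$ defined from $u$ as in Theorem \ref{T:yes}, every light segment of $u$ lies in $\cK$, and
\begin{equation}\label{sup}
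-\gamma\sqrt{Q_-}\le u\le\gamma\sqrt{Q_+}.
\end{equation}
\end{Prop}

\subsection{Existence of the minimizer}

For $v\in\adm$, Sobolev's inequality applied to $(|v|-\eps)_+$ gives $\|v\|_6\le C\|\nabla v\|_2$.
A $1$-Lipschitz function satisfies $|v|\ge|v(s)|/2$ on the ball of radius $|v(s)|/2$ about $s$. Hence
$\sup|v|\le C\|\nabla v\|_2^{2/3}$ on $\adm$, and any $1$-Lipschitz function in $L^6$ vanishes at
infinity. As $\frac12|\xi|^2\le L(\xi)\le|\xi|^2$, we obtain
$\cF(v)\ge\frac12\|\nabla v\|_2^2-C\|\nabla v\|_2^{2/3}$. A minimizing sequence thus has a subsequence
which converges locally uniformly to some $u\in\adm$, with gradients converging weakly in $L^2$.
By convexity $u$ is a minimizer, and by strict convexity it is the only one.

For $v\in\adm$ and $0<\lambda\le1$ consider the integrable functions
\[
\lambda^{-1}\big[L(\nabla u+\lambda\nabla(v-u))-L(\nabla u)\big].
\]
They decrease as $\lambda\downarrow0$, and by minimality their integrals are at least the right side of
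\eqref{VI}. For $v=0$ their limit is $-w|\nabla u|^2$, which is $-\infty$ where $|\nabla u|=1$.
Monotone convergence shows that $|\nabla u|<1$ a.e.\ and $w|\nabla u|^2\in L^1$. Hence
$w=w|\nabla u|^2+1/w\in L^1_{\rm loc}$. For general $v$, monotone convergence gives \eqref{VI}.

\subsection{Comparison with Born's solution}

Born's solution with amplitude $\alpha>0$ is
\[
z_\alpha(s)=\int_{|s|}^\infty\frac{\alpha\,\dd x}{\sqrt{\alpha^2+x^4}},\qquad
A(\nabla z_\alpha)=-\alpha\frac{s}{|s|^3},\qquad z_\alpha(0)=\gamma\sqrt\alpha .
\]
For $s\ne0$ the difference $z_\alpha(0)-z_\alpha(s)$ is less than $|s|$, and it tends to $|s|$ as
$\alpha\to\infty$. The use of such radial barriers against light segments goes back to \cite{BS}.

Let $z=z_\alpha(\cdot-p)+\text{const}$. Let $\psi\not\equiv0$ be a compactly supported Lipschitz function
whose gradient, at almost every point, is either $0$ or $\nabla z-\nabla u$. Then $u+\psi\in\adm$, and
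convexity gives $L(\nabla u+\nabla\psi)-L(\nabla u)\le A(\nabla z)\cdot\nabla\psi$. Since
$\cF(u+\psi)>\cF(u)$, integration yields
\begin{equation}\label{born}
\sum_na_n\psi(s_n)<\alpha\psi(p).
\end{equation}

\emph{Light segments.} Suppose $u(p)-u(q)=|p-q|>0$. We claim that
\begin{equation}\label{down}
u(p)-u(s_m)=|p-s_m|>0\quad\text{for some $m$ with }a_m<0 .
\end{equation}
Assume not, and put $z=z_\alpha(\cdot-p)-z_\alpha(0)+u(p)$. For large $\alpha$ we have $z\le u$ at all
$s_m$ with $a_m<0$, and $z$ has a negative limit at infinity. So $\psi=(z-u)_+$ has compact support, and
it vanishes at $p$ and at those $s_m$. But $\psi(q)>0$, and this contradicts \eqref{born}.

Now let $p$ be an interior point of a light segment. Apply \eqref{down} to $u$, and to $-u$, which is the
minimizer for the amplitudes $-a_n$. We find $n,m$ with $a_n>0>a_m$ and
\[
|s_n-p|+|p-s_m|=u(s_n)-u(s_m)\le|s_n-s_m| .
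\]
Hence $p\in[s_n,s_m]\subset\cK$. As $\cK$ is closed, it contains the whole light segment.

\emph{The bound \eqref{sup}.} Suppose $u(p)>\gamma\sqrt{Q_+}$. Choose $\alpha>Q_+$ so that
$z=z_\alpha(\cdot-p)$ satisfies $2\eps:=u(p)-z(p)>0$, and put $\psi=-\eps\,\theta((u-z)/\eps-1)$.
Then $-\eps\le\psi\le0$ and $\psi(p)=-\eps$. Now \eqref{born} gives $-\eps Q_+<-\eps\alpha$, a
contradiction. The lower bound follows by considering $-u$. This proves Proposition \ref{P:min}.
\QED

\section{Regularity and the Euler--Lagrange equation}

We now show that the minimizer $u$ has all the properties listed in Theorem \ref{T:yes}.

\subsection{The equation away from the charges}

By minimality, $u$ is area maximizing in $\R^3\setminus S$. Proposition \ref{P:min} allows us to apply
Theorem \ref{T:BS} in every ball whose closure misses $S\cup\cK$. So outside $S\cup\cK$ the function $u$
is analytic, $|\nabla u|<1$, and $\nabla\cdot A(\nabla u)=0$. Next we show that no flux enters or
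leaves a light segment between the charges.

\begin{Prop}\label{P:rem}
$\nabla\cdot A(\nabla u)=0$ in $\R^3\setminus S$ in the sense of distributions.
\end{Prop}

\Proof Let $p\in\cK\setminus S$. If $p$ lies on two of the segments defining $\cK$, say $[s_n,s_m]$ and
$[s_{n'},s_{m'}]$, then $u(s_n)-u(s_{m'})=|s_n-p|+|p-s_{m'}|$. This forces $p\in[s_n,s_{m'}]$, so the
segments are collinear. We can therefore subtract $u(p)$ from $u$ and choose coordinates $(r,t)$ about
$p$, and $\ell>0$, with two properties. First, $u=t$ on the axis for $|t|\le2\ell$. Second, the cylinder
$Z=\{r<\ell,\ |t|<\ell\}$ meets $S\cup\cK$ only on the axis.

In $Z$ the Lipschitz bound gives $u\le-2\ell+\sqrt{r^2+(t+2\ell)^2}\le t+r^2/(2\ell)$. So the function
$v=t+r^2/\ell-u$ vanishes on the axis and satisfies $v\ge r^2/(2\ell)$. Since
$|\nabla(t+r^2/\ell)|\le1+2r^2/\ell^2$,
\[
A(\nabla u)\cdot\nabla v\le w\Big(1+\frac{2r^2}{\ell^2}-|\nabla u|^2\Big)=\frac1w+\frac{2r^2w}{\ell^2}.
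\]
The cutoff $\chi_\eps=\theta(v/\eps-1)$ vanishes near the axis and equals $1$ outside
$Z_\eps=Z\cap\{r^2<4\ell\eps\}$. For $\psi\in C_c^\infty(Z)$ with $0\le\psi\le1$ it follows that
\[
0=\int A(\nabla u)\cdot\nabla(\psi\chi_\eps)
\le\int\chi_\eps A(\nabla u)\cdot\nabla\psi+\frac1\eps\int_{Z_\eps}\frac1w+\frac8\ell\int_{Z_\eps}w .
\]
The last term tends to $0$ because $w\in L^1_{\rm loc}$. For the middle term, note that
$w^{-2}\le2(1-\partial_tu)$ and $|u-t|\le r$. Along a line parallel to the axis this gives
$\int_{-\ell}^\ell w^{-2}\dd t\le4r$, and hence $\int_{-\ell}^\ell w^{-1}\dd t\le\sqrt{8\ell r}$.
The cross section of $Z_\eps$ has area at most $4\pi\ell\eps$, so the middle term is $O(\eps^{1/4})$.

Thus $\int A(\nabla u)\cdot\nabla\psi\ge0$. The same argument for $-u$, with $t$ reversed, gives the
opposite inequality. By linearity the integral vanishes for all $\psi\in C^\infty_c(Z)$.
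\QED

\subsection{Existence of a solution with struts}

Let $T_\eps x=\operatorname{sign}(x)(|x|-\eps)_+$. If a compactly supported Lipschitz function $\psi$
vanishes on $S$, then $T_\eps\psi$ vanishes near $S$. Proposition \ref{P:rem} and dominated convergence
then give $\int A(\nabla u)\cdot\nabla\psi=0$. So for general $\psi$ this integral depends only on the
values $\psi(s_n)$. That is, $u$ is a distributional solution for some amplitudes $b_n\in\R$. Testing with
$T_\eps u$ and letting $\eps\to0$, we also obtain
\begin{equation}\label{energy}
\int A(\nabla u)\cdot\nabla u=4\pi\sum_nb_nu(s_n).
\end{equation}

Let $P=\{h\in\R^N:h_n-h_m\le|s_n-s_m|\text{ for all }n\ne m\}$. Every $h\in P$ is the restriction to $S$ of
a compactly supported $v\in\adm$: truncate $\min_n(h_n+|s-s_n|)$ between $\pm(M-|s|)_+$, with $M$ large.
Inserting this $v$ in \eqref{VI} and using \eqref{energy}, we find
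\[
\sum_n(a_n-b_n)(h_n-u(s_n))\le0\qquad\text{for all }h\in P .
\]
So the linear function $h\mapsto\sum_n(a_n-b_n)h_n$ is maximal over the polyhedron $P$ at the point
$(u(s_n))_n$. By Farkas' lemma, $a-b$ is a nonnegative combination of the normals of the constraints
active at that point. Calling the coefficients $\tau_{nm}$, we have exactly \eqref{slack} and \eqref{b}.
(This is the familiar duality between transport plans and Kantorovich potentials.)

\subsection{Uniqueness}

Let $(u,\tau)$ and $(u',\tau')$ be any two solutions with struts, with amplitudes $b$ and $b'$, and put
$\psi=(u-u'-\eps)_+$. If $\tau_{nm}>0$, then $u(s_n)-u(s_m)=|s_n-s_m|\ge u'(s_n)-u'(s_m)$, so
$\psi(s_n)\ge\psi(s_m)$. Likewise $\tau'_{nm}>0$ implies $\psi(s_n)\le\psi(s_m)$. Therefore
\[
\frac1{4\pi}\int(A(\nabla u)-A(\nabla u'))\cdot\nabla\psi
=\sum_{n\ne m}(\tau'_{nm}-\tau_{nm})(\psi(s_n)-\psi(s_m))\le0 .
\]
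By \eqref{mono}, $\nabla\psi=0$ a.e., so $\psi\equiv0$. Letting $\eps\to0$ gives $u\le u'$, and by symmetry
$u=u'$.

\subsection{The gradient at a charge outside $\cK$}

Let $s_n\notin\cK$. No light segment ends at $s_n$, so $b_n=a_n\ne0$. Normalize $s_n=0$ and $u(0)=0$, and
take a closed ball $\overline B$ about $0$ which meets $S\cup\cK$ only at $0$. If $u$ were area maximizing
in some ball about $0$, Theorem \ref{T:BS} would give $b_n=0$. So Theorem \ref{T:E} applies, and
$|u(s)|/|s|\to1$.

The limit $|\nabla u|\to1$ is usually quoted as part of Ecker's theorem. For completeness we deduce it,
by a maximum principle in the manner of Cheng and Yau \cite{CY}. Consider the graph of $u$ over
$\overline B\setminus\{0\}$ in Minkowski spacetime. Let $X=(u,s)$ be its position vector,
$\nu=w(1,\nabla u)$ its unit normal, $\II$ its second fundamental form and $\Delta$ its Laplace--Beltrami
operator. Put
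\[
f=\langle X,\nu\rangle=w(s\cdot\nabla u-u),\qquad \rho=\langle X,X\rangle^{1/2}=\sqrt{|s|^2-u^2}>0 .
\]
On a maximal hypersurface $\operatorname{tr}\II=0$, $\Delta X=0$ and $\Delta\nu=|\II|^2\nu$. In particular
$\Delta\rho^2=6$, while the intrinsic gradient of $\rho$ has squared length $1+f^2/\rho^2$. Hence
\[
\Delta w=|\II|^2w,\qquad\Delta f=|\II|^2f,\qquad\rho\,\Delta\rho=2-f^2/\rho^2 .
\]
Choose $C\ge2$ with $|f|\le C\rho$ on $\partial B$. The function $(|f|-C\rho)/w$ is at most $2|s|$. So if it
is positive somewhere, it attains a maximum $M>0$ at a point of $B\setminus\{0\}$. At that point
$|f|-C\rho-Mw$ has the maximum value zero, and $|f|>2\rho$. But then
\[
\Delta(|f|-C\rho-Mw)=C\rho\,|\II|^2-C\Delta\rho>0
\]
there, which is impossible. Consequently $|s\cdot\nabla u-u|\le C\rho=o(|s|)$, and so $|\nabla u(s)|\to1$.

\subsection{Proofs of Theorem \ref{T:yes} and Corollary \ref{C:dipole}}

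Existence, uniqueness and (a) are now established, and (c) follows from \eqref{sup} and the definition
of $\cK$.

For (b), a distributional solution of \eqref{PDE} is a solution with struts in which all $\tau_{nm}$
vanish, so it equals $u$. If there is one, then $b=a$, and
$\sum\tau_{nm}|s_n-s_m|=\sum_n(a_n-b_n)u(s_n)=0$ shows that $\tau=0$. The converse is clear. If
$\cK=\emptyset$, then $u$ has no light segment, so $\tau=0$, and $u$ is regular by (a). Conversely, a regular
solution has no light segment. This proves Theorem \ref{T:yes}.
\QED

For the corollary, the scaling $u(s)\mapsto u(ds)/d$ replaces $a$ by $a/d^2$, so we may take $d=1$. Let
$(u_*,\tau)$ be the solution with struts for $a=4$. By Theorem \ref{T:no}, $\tau\ne0$. Hence
$\cK\neq\emptyset$, that is, $u_*(s_1)-u_*(s_2)=1$, and so $\tau_{21}=0$. Thus $u_*$ is a distributional
solution for the amplitudes $\pm a_*$, where $a_*=4-\tau_{12}$. This is (ii). We have $a_*>0$ by
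\eqref{energy}, $a_*\le\kappa$ by Theorem \ref{T:no}, and $2\gamma\sqrt{a_*}\ge1$ by Theorem \ref{T:yes}(c).

For $a>a_*$ the function $u_*$, with $\tau_{12}=a-a_*$, is a solution with struts. So (iii) follows from
Theorem \ref{T:yes}(b). Finally, suppose $\cK\ne\emptyset$ for some $a\in(0,a_*)$. Increasing $\tau_{12}$ by
$a_*-a$ would give a solution with struts for the amplitudes $\pm a_*$ in which $\tau\ne0$. This contradicts
(ii) and Theorem \ref{T:yes}(b), and so (i) holds.
\QED

\begin{Rema}\rm
Add a third, positive amplitude at the midpoint of the segment in case (iii), and subtract the same amount
from $a_2$. The function $u$ does not change, because the new flux goes entirely into the strut. So $b_n$
can vanish, and a light segment can join two charges of the same sign, contrary to
\cite[Corollary 3.2]{Kie}.
\end{Rema}

\section{Applications to Geometry and Physics}

\subsection{Spacetime interpretation}

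The graph of a regular solution is a maximal hypersurface of Minkowski spacetime with lightcone
singularities over the $s_n$. In the convention of \cite{Kie} their integral mean curvatures are
$\mu_n=4\pi a_n/3$. These numbers cannot be prescribed freely. Theorem \ref{T:no} becomes:

\begin{Coro}
Suppose an entire maximal graph has height tending to zero at infinity and exactly two lightcone
singularities, over points at distance $d$, with integral mean curvatures $\mu_1>0>\mu_2$. Then
$\min\{\mu_1,-\mu_2\}\le\sqrt2\,\pi^2d^2$.
\end{Coro}

\subsection{Electrostatic interpretation}

In units in which Born's maximal field strength is $1$, the electric field is $-\nabla u$. Let $e_{nm}$ be the
unit vector pointing from $s_n$ to $s_m$, and let $\lambda_{nm}$ be length measure on $[s_n,s_m]$. By
Theorem \ref{T:yes}, Coulomb's law $\nabla\cdot D=4\pi\sum_na_n\delta_{s_n}$ is satisfied, for all charges, by
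the measure
\[
D=-A(\nabla u)\,\dd^3s+4\pi\sum_{n\ne m}\tau_{nm}\,e_{nm}\,\lambda_{nm}.
\]
The line terms cannot always be omitted. Struts between Born--Infeld point charges were contemplated by
Gibbons \cite[\S4]{Gibbons}. Contrary to \cite[Remark 4.3]{Kie}, they occur whenever two equal and opposite
charges are close enough.

By \eqref{energy}, the field energy including the struts is
\[
\int\Big(\sqrt{1+|A(\nabla u)|^2}-1\Big)+4\pi\sum_{n\ne m}\tau_{nm}|s_n-s_m|=-\cF(u).
\]
Corollary \ref{C:dipole} and scaling therefore give an exact law at short distances.

\begin{Coro}
For $d\le\sqrt{a/a_*}$, the field energy of two charges $\pm a$ at distance $d$ equals $4\pi ad-c_*d^3$, where
$c_*=\int L(\nabla u_*)>0$ is a universal constant.
\end{Coro}

\section{Extensions of our results}

One large positive and one large negative amplitude rule out a solution, whatever the other amplitudes are.

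\begin{Theo}\label{T:noN}
Let $d$ be the diameter of $S$, and suppose that amplitudes of both signs occur. If \eqref{PDE} has a
distributional solution, then
\[
\min\{\max_na_n,\ \max_n(-a_n)\}\le(N-1)\kappa d^2 .
\]
\end{Theo}

\Proof Let $a_1$ be the largest amplitude and $a_2$ the smallest. As in section 2.3 we may assume
$u(s_1)\le d/2$. Put the origin at $s_1$. At most $N-1$ distinct lines join it to points with negative
amplitude. Let $z_j$ be the cones \eqref{cone} with these lines as axes, let $E_j$ be their ellipsoids, and
put $z=\min_jz_j$. Since $g\le|s|$, with equality on the axis, $z(s_m)=d-|s_m|$ whenever $a_m<0$. By
Lemma \ref{L:flux} it suffices to verify the flux bound for $z$ with $\Phi=(N-1)\kappa d^2$.

The pieces $G_j=\{z=z_j>0\}$ are separated by planar interfaces, which meet the axes only at the origin.
The divergence theorem in each piece, applied as in Lemma \ref{L:cone}, gives
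\[
\int A(\nabla z)\cdot\nabla\psi=\int\psi\,\dd\mu^+-\int\psi\,\dd\mu^- .
\]
Here $\mu^+$ consists of the positive volume densities $-\nabla\cdot A(\nabla z_j)$ and the interface densities
$(A(\nabla z_j)-A(\nabla z_i))\cdot e$, where $e$ is the unit normal pointing from $G_j$ into $G_i$. The
latter are nonnegative by \eqref{mono}, since $e$ is a positive multiple of $\nabla z_j-\nabla z_i$. The
measure $\mu^-\ge0$ is the outward flux of $-A(\nabla z_j)$ through $\partial E_j\cap\overline{G_j}$, summed
over $j$. The flux through all of $\partial E_j$ is $4\pi\kappa d^2$, so $\mu^-$ has mass at most
$4\pi\Phi$. Taking $\psi=1$ shows that $\mu^+$ has the same mass, and the bound follows.
\QED

\begin{Rema}\rm
The proof of Theorem \ref{T:no} applies unchanged to the Dirichlet problem with zero data in a ball which
contains the closed ellipsoids about both $s_1$ and $s_2$. So \cite[Theorem 5.2]{Kie} fails as well.
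In $\R^k$ the cone \eqref{cone} satisfies $-\nabla\cdot A(\nabla z)=k/r$, which is locally integrable exactly
when $k\ge3$. The obstruction therefore persists in higher dimensions, with $d^{k-1}$ in place of $d^2$ and
another constant. The argument breaks down in the plane, in agreement with \cite{KM}.
\end{Rema}

\section{Desiderata}

We have located $a_*$ only between $0.07$ and $3.34$, and it would be good to know its value. For $N\ge3$ one
would like an explicit description of the amplitudes with $\cK=\emptyset$, since Theorems \ref{T:yes}(c) and
\ref{T:noN} give only a sufficient and a necessary condition. We also leave open how smooth $u$ is across a
light segment, and whether $|\nabla u|\to1$ at its endpoints.

\end{document}
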